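\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\proofname}{\bf Proof}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ZZ{\mathcal{Z}}
\def\TT{\mathcal{T}}
\def\PP{\mathcal{P}}
\def\I{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}

\title[Convergence of entrance chains and overshoots]{Convergence of entrance chains and a ratio limit theorem for overshoots of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

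\begin{document}

\begin{abstract}
Mijatovi\'c and Vysotsky found an invariant measure for the chain of entrance points of a random walk into a set, and proved that it is unique and ergodic when the walk is recurrent. For bounded sets, their complements, and half-lines, we prove that this chain converges whenever the measure is finite. The starting point is arbitrary and no smoothness of the increments is required. In particular, the overshoots at the up-crossings of zero by any zero mean walk converge weakly to their stationary law, as the same authors conjectured.

We then prove a strong ratio limit theorem for the overshoots of an arbitrary oscillating walk, whose invariant measure may be infinite. The law of the $n$-th overshoot, divided by its mass on $[0,r]$, converges vaguely to a multiple of the invariant measure if and only if this mass decays subexponentially. This holds for every recurrent walk, while transient walks can behave either way.
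\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and the main results}
Let $S_n=S_0+X_1+\dots+X_n$ be a non-degenerate random walk in $\R^d$ whose increments have law $\mu$. Write $\ZZ$ for the closed subgroup of $\R^d$ generated by $\supp\mu$, and $\lambda$ for its Haar measure. For $d=1$ we scale $\lambda$ so that $\lambda([0,y))=y$ for positive $y\in\ZZ$. The walk always starts in $\ZZ$.

Suppose that $d=1$ and that $S$ \emph{oscillates}, i.e.\ it is a.s.\ unbounded from above and from below. The $n$-th \emph{overshoot} $O_n$ is the value of $S_t$ at the $n$-th time $t$ such that $S_{t-1}<0\le S_t$. Mijatovi\'c and Vysotsky~\cite{MV18,MV20} showed that the Markov chain $O$ has the invariant measure
\[
\pi_+(dy):=\I_{[0,\infty)}(y)\,\P(X_1>y)\,\lambda(dy).
\]
Its mass is $\E X_1^+$, which is finite exactly when $\E X_1=0$. More generally, they studied the \emph{entrance chain} $S^{\to A}$ and the \emph{exit chain} $S^{A^c\to}$, which record the positions after and before each step from $A^c$ into a set $A$. By \cite[Theorem~4.2]{MV18}, if $S$ is recurrent and
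\begin{equation}\label{eq:A}
\lambda(A)>0,\qquad \lambda(A^c)>0,\qquad \lambda(\partial A)=0,
\end{equation}
then the measures
\[
\lambda_A^{entr}(dy):=\I_A(y)\,\P(y-X_1\in A^c)\,\lambda(dy),\qquad
\lambda_{A^c}^{exit}(du):=\I_{A^c}(u)\,\P(u+X_1\in A)\,\lambda(du)
\]
are ergodic for these chains, and up to a factor there are no other locally finite invariant measures.

Ergodicity describes time averages from almost every starting point. It does not tell whether the law of $O_n$ converges. This question was left open in~\cite{MV18}, and weak convergence for all zero mean walks was conjectured in \cite[Section~5.2]{MV20}. The obstacle is that $O$ need be neither weak Feller nor $\psi$-irreducible, and the laws of all $O_n$ may be singular with respect to $\pi_+$.

Our first result, Theorem~\ref{thm:conv}, proves the conjecture: if $\E X_1=0$, then
\[
\P_x(O_n\in\cdot)\to\pi_+/\E X_1^+\quad\text{weakly, for every }x\in\ZZ .
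\]
It also gives convergence of the entrance and exit chains of any recurrent walk in dimension one or two when $A$ or $A^c$ is bounded.

Our main result, Theorem~\ref{thm:ratio}, needs no moment assumption. For \emph{every} oscillating walk, every $x\in\ZZ$ and every $r>0$,
\begin{equation}\label{eq:main}
\frac{\P_x(O_n\in\cdot)}{\P_x(O_n\le r)}\to\frac{\pi_+}{\pi_+([0,r])}\ \text{ vaguely}
\quad\Longleftrightarrow\quad \P_x(O_n\le r)=e^{-o(n)}.
\end{equation}
We show that both sides hold for all recurrent walks. Thus, for every walk whose overshoot chain was shown to be ergodic in~\cite{MV18}, the law of $O_n$ given $O_n\le r$ converges to the normalized restriction of $\pi_+$ to $[0,r]$. The condition in~\eqref{eq:main} cannot be dropped: it fails for some transient walks and holds for others (Examples~\ref{ex:fails} and~\ref{ex:holds}).

Both proofs rest on one observation. Permuting the increments within a time window keeps the endpoints of the window but can change the number of entrances. This lets us compare the laws of the $n$-th and the $(n+1)$-th entrance points. For Theorem~\ref{thm:conv}, it is enough to transpose neighbouring steps near a fixed point. For~\eqref{eq:main}, the comparison must have a small \emph{relative} error on events of vanishing probability, and the walk may make almost all of its crossings by very long jumps. We use the excursions that are not much longer than their two neighbours. An $L^2$ estimate shows that a path ending near the origin has linearly many of them, outside an event of exponentially small probability. A correlation inequality shows that each of them can be erased, at a bounded cost, by permuting increments.

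\subsection{Earlier work and related questions}
The closest result is in~\cite{MV20}, where the overshoots of zero mean walks, and the entrances into an interval, are shown to converge in total variation when $\mu$ is lattice or spread out. The revised version~\cite{MV24} of~\cite{MV18} concerns invariance, uniqueness and ergodicity. Vysotsky~\cite[Theorem~4]{V24} extended the uniqueness of $\pi_+$ to transient oscillating walks using a theorem of Deny~\cite{Deny}, and pointed to the convergence problem as a remaining difficulty. We use Deny's theorem for the same purpose. The passage from entrance laws to occupation measures is taken from \cite[Proposition~3.1]{MV18}.

Comparing two consecutive laws of a chain is the theme of the zero--two law of Ornstein and Sucheston~\cite{OS}. Strong ratio limit theorems for random walks go back to Chung and Erd\H{o}s~\cite{CE} and Stone~\cite{Stone}. For general recurrent aperiodic chains they can fail, as Dyson's example shows (see Chung~\cite{Chung}). Kingman and Orey~\cite{KO} proved one for countable chains whose short-time return probabilities are uniformly positive, a hypothesis that is not available for $O$. The scheme of extracting a binomial component and discarding an exponentially unlikely event comes from this line of work. We use the Bernoulli part decomposition of Mineka~\cite{Mineka} and McDonald~\cite{McDonald}.

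Two questions remain. For transient walks, we have not expressed the condition in~\eqref{eq:main} through the tails of $\mu$. Also, when $\pi_+$ is infinite, we compare different starting points only for recurrent lattice walks (Corollary~\ref{cor:lattice}).

\subsection{Structure of the paper}
Section~\ref{sec:occ} introduces the occupation measures between entrances. Section~\ref{sec:conv} proves convergence of entrance chains. Section~\ref{sec:ratio} derives the ratio limit theorem from a smoothing inequality, which is proved in Section~\ref{sec:smooth}. The Appendix contains an inequality for randomly permuted increments.

\section{Occupation measures between entrances}\label{sec:occ}

\subsection{Basic notation}
We assume that $\ZZ$ spans $\R^d$. Topological notions refer to $\ZZ$, and intervals are intersected with $\ZZ$. We write $\P_y$ for the law of the walk started at $y$, and $\P_\nu:=\int\P_y\,\nu(dy)$ for a measure $\nu$. Put $S'_t:=S_t-S_0$, and let $\hat S_t:=S_0-S'_t$ be the dual walk. Translation invariance of $\lambda$ gives the duality
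\begin{equation}\label{eq:dual}
\P_\lambda\big((S_t,\dots,S_0)\in\cdot\big)=\P_\lambda\big((\hat S_0,\dots,\hat S_t)\in\cdot\big).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

Recurrence always means topological recurrence. A recurrent walk a.s.\ visits every non-empty open set infinitely often, and every zero mean walk on $\R$ is recurrent (Chung and Fuchs~\cite{CF}). In this section, either $S$ is recurrent and $A$ is a Borel set satisfying~\eqref{eq:A}, or $S$ is an oscillating walk on $\R$ and $A=[0,\infty)$. In both cases $\supp\mu$ generates $\ZZ$ as a closed semigroup; in the second case this is because $\supp\mu$ has points of both signs. The probability of being in an open set at a given time is lower semicontinuous in the starting point. Hence for any compact $K$ and non-empty open $G$ there are $k$ and $c$ such that
\begin{equation}\label{eq:irr}
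\P_y(S_j\in G\text{ for some }1\le j\le k)\ge c,\qquad y\in K,
\end{equation}
and likewise for $\hat S$. In particular, $\lambda_A^{entr}\ne0$.

Let $T_1<T_2<\dots$ be the times $t$ with $S_{t-1}\in A^c$ and $S_t\in A$, and let $N_t$ be the number of them up to time $t$. For a fixed $x\in\ZZ$, put
\[
\nu_n:=\P_x(S_{T_n}\in\cdot),\quad n\ge1,\qquad m_n:=\sum_{t\ge0}\P_x(S_t\in\cdot,\,N_t=n),\quad n\ge0.
\]
By the Markov property,
\begin{gather}
m_n*\mu-m_n=\nu_{n+1}-\nu_n,\qquad n\ge1,\label{eq:balance}\\
\P_x(S_{T_{n+1}-1}\in du,\,S_{T_{n+1}}\in dy)=\I_{A^c\times A}(u,y)\,m_n(du)\,\mu(dy-u).\label{eq:joint}
\end{gather}
Finally, put $\Gamma(du,dy):=\lambda(du)\mu(dy-u)$. Both marginals of $\Gamma$ equal $\lambda$, and the marginals of $\Gamma|_{A^c\times A}$ are $\lambda_{A^c}^{exit}$ and $\lambda_A^{entr}$.

\subsection{Local bounds and identification of limits}

\begin{lemma}\label{lem:bound}
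Let $K$ be compact and let $G$ be open with $\lambda_A^{entr}(G)>0$. There are $k$ and $C$ such that $m_n(K)\le C\sum_{j=1}^k\nu_{n+j}(G)$ for all $n\ge0$. In particular, $\sup_n m_n(K)<\infty$.
\end{lemma}

\begin{proof}
Since $\lambda(\partial A)=0$, there are $u\in\Int(A^c)$ and $a\in\supp\mu$ with $u+a\in G\cap\Int(A)$. Applying~\eqref{eq:irr} to a small neighbourhood of $u$, we find $k$ and $c$ such that
\begin{equation}\label{eq:enter}
\P_y(T_j\le k\text{ and }S_{T_j}\in G\text{ for some }j\ge1)\ge c,\qquad y\in K.
\end{equation}
Therefore
\[
c\,m_n(K)\le\sum_{j=1}^k\sum_{t\ge0}\P_x(t<T_{n+j}\le t+k,\ S_{T_{n+j}}\in G)\le k\sum_{j=1}^k\nu_{n+j}(G).\qedhere
\]
\end{proof}

The next lemma is used in place of the Feller property.

\begin{lemma}\label{lem:ident}
Let $c_n>0$ and $\kappa\ge0$. Suppose that along some subsequence both $m_n/c_n$ and $(m_n*\mu)/c_n$ converge vaguely to $\kappa\lambda$. Then along this subsequence the measures~\eqref{eq:joint} divided by $c_n$ converge vaguely to $\kappa\Gamma|_{A^c\times A}$, and $\nu_{n+1}/c_n\to\kappa\lambda_A^{entr}$ vaguely.
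\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous with compact support. By the first assumption, the measures $c_n^{-1}f(y)m_n(du)\mu(dy-u)$ converge vaguely to $\kappa f(y)\Gamma(du,dy)$. By the second, their total masses converge to the mass of the limit. So they converge weakly. The boundary of $A^c\times A$ is $\Gamma$-null, hence their restrictions to this set converge weakly too. Both claims follow from~\eqref{eq:joint}.
\end{proof}

\section{Convergence of entrance chains of recurrent walks}\label{sec:conv}

\begin{theorem}\label{thm:conv}
Let $S$ be a recurrent random walk in $\R^d$ and let $A$ be a Borel set satisfying~\eqref{eq:A}. Assume that $A$ or $A^c$ is contained in a half-space. The following holds for every $x\in\ZZ$.
\begin{enumerate}[1)]
\item $\nu_{n+1}-\nu_n\to0$ in total variation.
\item If $\lambda_A^{entr}$ is infinite, then $\nu_n(K)\to0$ for every compact $K$.
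\item Suppose that $A$ or $A^c$ is bounded, or that $d=1$, $\E X_1=0$, and $A$ differs from a half-line by a bounded set. Then $\lambda_A^{entr}$ is finite, and the law of $(S_{T_n-1},S_{T_n})$ under $\P_x$ converges weakly to the normalization of $\Gamma|_{A^c\times A}$. In particular, the entrance and exit chains converge weakly to the normalizations of $\lambda_A^{entr}$ and $\lambda_{A^c}^{exit}$.
\end{enumerate}
\end{theorem}

Taking $A=[0,\infty)$ gives the conjecture of~\cite{MV20}.

\begin{cor}
If $d=1$ and $\E X_1=0$, then $\P_x(O_n\in\cdot)\to\pi_+/\E X_1^+$ weakly for every $x\in\ZZ$.
\end{cor}

\begin{remark}
a) Weak convergence cannot be replaced by convergence in total variation. If all $\mu^{*t}$ are singular with respect to $\lambda$, then so are all $\nu_n$.

b) Part 1 needs some condition on $A$. If $X_1\in\{1,-3\}$ has zero mean and $A=2\Z$, then the entrance points alternate between $4\Z$ and $4\Z+2$.
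\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:conv}}]
1) Suppose that a non-zero linear functional $h$ is bounded from above on $A$, and let $s$ be its supremum over $\Int(A)$. By recurrence, there are $a,b\in\supp\mu$ with $h(a)<0<h(b)$. The set of $w\in\Int(A)$ with $h(w)>s-\min(|h(a)|,h(b))$ is open and non-empty. Since $\lambda(\partial A)=0$, it contains a point $w$ such that none of $w-a$, $w+b$, $w-a+b$ lies in $\partial A$. We have $h>s$ at these three points, so they lie in $\Int(A^c)$.

Consequently, there are open neighbourhoods $G$, $V_1$, $V_2$ of $w-a$, $a$, $b$, with $V_1\cap V_2=\varnothing$, that have the following property. A path from $G$ that makes a step in $V_1$ and then a step in $V_2$ has one entrance into $A$, while the path with these steps transposed has none. If $h$ is bounded from above on $A^c$, the same construction for $A^c$ gives the same property.

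Let $\tau_1$ be the first visit to $G$, and put $\tau_{j+1}:=\min\{t\ge\tau_j+2:S_t\in G\}$. Call $j$ \emph{active} if one of $X_{\tau_j+1}$, $X_{\tau_j+2}$ is in $V_1$ and the other is in $V_2$. A.s.\ infinitely many $j$ are active. Fix $M$, and let $\tau:=\tau_j+2$ for the $M$-th active $j$. Transposing the two steps at any of the first $M$ active indices preserves the law of the walk and changes only the value $S_{\tau_j+1}$. It does not affect the times $\tau_j$ or which indices are active. Hence $N_\tau=W+\beta$, where $\beta$ is binomial with parameters $M$ and $\frac12$ and is independent of the pair $(W,(S_{\tau+t})_{t\ge0})$.

On the event $\{W+M<n\}$, the point $S_{T_n}$ is the $(n-W-\beta)$-th entrance point of $(S_{\tau+t})_{t\ge0}$. Thus, for every Borel set $B$,
\[
|\nu_{n+1}(B)-\nu_n(B)|\le\sum_{i\in\Z}|\P(\beta=i+1)-\P(\beta=i)|+\P_x(W+M\ge n).
\]
Let $n\to\infty$ and then $M\to\infty$.

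2) By Lemma~\ref{lem:bound}, every subsequence has a further one along which $m_n$ converges vaguely to a locally finite measure $m$. By~\eqref{eq:balance} and Part~1, $m_n*\mu$ has the same limit. Then $m*\mu\le m$ by Fatou's lemma. For a continuous compactly supported $f\ge0$, put $F(z):=\int f(y+z)\,m(dy)$. Then $F(S_t)$ is a non-negative supermartingale, so it converges a.s. Since $F$ is continuous and $S$ visits every non-empty open set infinitely often, $F$ is constant. Thus $m$ is translation invariant, that is $m=\kappa\lambda$. By Lemma~\ref{lem:ident}, $\nu_{n+1}\to\kappa\lambda_A^{entr}$ vaguely along the subsequence. The limit has mass at most one, so $\kappa=0$ if $\lambda_A^{entr}$ is infinite.

3) It suffices to show that $(\nu_n)$ is tight. Indeed, then every limit $\kappa\lambda_A^{entr}$ found above is a probability. This determines $\kappa$, and Lemma~\ref{lem:ident} gives the joint convergence.

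Tightness is obvious if $A$ is bounded. If $A^c$ is bounded, it follows from~\eqref{eq:joint} and Lemma~\ref{lem:bound}. In the remaining case, we may assume that $A$ coincides with $[0,\infty)$ outside $[1-r,r-1]$, where $r\ge|x|+2$. We claim that
\begin{equation}\label{eq:dom}
\sup_{n\ge0}\sup_{z\in\R}m_n([z,z+1])<\infty.
\end{equation}
By~\eqref{eq:joint}, this gives $\nu_{n+1}((R,\infty))\le C\sum_{j\ge0}\P(X_1>R-r+j)$, which tends to zero as $R\to\infty$.

To prove~\eqref{eq:dom}, put $I:=[-r,r]$, $B:=[z,z+1]$, and
\[
g_j^r(y,B):=\sum_{t\ge1}\P_y(|S_1|,\dots,|S_t|>r,\ S_t\in B,\ N_t-N_1=j).
\]
Decomposing at the last visit to $I$, with $m_i:=0$ for $i<0$, we get
\[
m_n(B\setminus I)\le\sum_{j\ge0}\int_I g_j^r(y,B)\,(m_{n-j}+m_{n-j-1})(dy)\le C\sum_{j\ge0}\sup_{y\in I}g_j^r(y,B).
\]
A shift by $w\in[0,1]$ does not change the entrances of a path that avoids $I$. Hence $g_j^r(y,B)\le g_j^{r-1}(y+w,B')$, where $B':=[z,z+2]$. Average this over $w$ with respect to $\lambda$, and put $I':=[-r,r+1]$. By~\eqref{eq:dual},
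\begin{align*}
m_n(B\setminus I)&\le C\int_{I'}\sum_{j\ge0}g_j^{r-1}(y,B')\,\lambda(dy)\\
&=C\int_{B'}\sum_{t\ge1}\P_y\big(|\hat S_0|,\dots,|\hat S_{t-1}|>r-1,\ \hat S_t\in I'\big)\,\lambda(dy).
\end{align*}
The last sum is at most the expected number of visits of $\hat S$ to $I'$ until it hits $(-1,1)$. By~\eqref{eq:irr}, this is bounded uniformly in $y$. Since $m_n(I)\le C$, we obtain~\eqref{eq:dom}.
\end{proof}

\section{The ratio limit theorem for overshoots}\label{sec:ratio}

From now on $S$ is an oscillating walk on $\R$ and $A=[0,\infty)$. Thus $\nu_n$ is the law of $O_n$ under $\P_x$, and $\lambda_A^{entr}=\pi_+$.

\subsection{The theorem}
We first note that for every $r>0$ and compact $K$,
\begin{equation}\label{eq:pos}
\inf_{y\in K}\P_y(O_1\le r)>0.
\end{equation}
Indeed, choose a non-empty open set $G\subset(-\infty,0)$ from which one step leads to $[0,r]$ with probability at least $c$, and apply~\eqref{eq:irr}. A path of $j$ steps that ends in $G$ has no up-crossings if its steps are in non-decreasing order. Requiring this order costs a factor of at most $j!$.

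\begin{theorem}\label{thm:ratio}
Let $S$ be any oscillating random walk on $\R$. Let $x\in\ZZ$ and $r>0$, and put $v_n:=\P_x(O_n\le r)$. The following are equivalent:
\begin{enumerate}[a)]
\item $n^{-1}\log v_n\to0$;
\item $v_{n+1}/v_n\to1$;
\item $\P_x(O_n\in\cdot)/v_n\to\pi_+/\pi_+([0,r])$ vaguely.
\end{enumerate}
If $S$ is recurrent, then these statements hold for all $x$ and $r$.
\end{theorem}

\begin{cor}\label{cor:lattice}
If $S$ is recurrent and $\ZZ$ is discrete, then for all $k\in\Z$ and $x,x',y,y'\in\ZZ$ with $\pi_+(\{y'\})>0$,
\[
\lim_{n\to\infty}\frac{\P_x(O_{n+k}=y)}{\P_{x'}(O_n=y')}=\frac{\pi_+(\{y\})}{\pi_+(\{y'\})}.
\]
\end{cor}

\begin{proof}
The hitting time $\tau$ of $x'$ is finite a.s., and
\[
\P_x(O_n\le r)\ge\sum_{j<n}\P_x(N_\tau=j)\,\P_{x'}(O_{n-j}\le r).
\]
By b) and Fatou's lemma, $\liminf_n\P_x(O_n\le r)/\P_{x'}(O_n\le r)\ge1$. By symmetry the ratio tends to $1$. Now use b) and c).
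\end{proof}

The core of the theorem is the following smoothing inequality, proved in Section~\ref{sec:smooth}. We write $\nu(\psi):=\int\psi\,d\nu$.

\begin{proposition}\label{prop:smooth}
Let $S$ oscillate. Fix $x\in\ZZ$, a compact set $K$, an integer $i\ge0$, and $\eps>0$. There are $c$ and $C$ such that for every Borel function $\psi$ with $0\le\psi(y)\le\P_y(S_i\in K)$,
\[
|\nu_{n+1}(\psi)-\nu_n(\psi)|\le\eps\,\nu_n(\psi)+Ce^{-cn},\qquad n\ge1.
\]
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ratio}}]
Proposition~\ref{prop:smooth} with $\psi=\I_{[0,r]}$ shows that a) implies b). The converse is trivial.

\emph{a) and b) imply c).} By Lemma~\ref{lem:bound} and b), $m_n(K)=O(v_n)$ for every compact $K$. Let $f$ be continuous with $0\le f\le\I_K$, and put $\psi_i(y):=\E_yf(S_i)$. Then $\nu_n(\psi_i)\le\sum_{l=0}^im_{n+l}(K)=O(v_n)$. By~\eqref{eq:balance}, Proposition~\ref{prop:smooth}, and a),
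\[
m_n*\mu^{*j}(f)-m_n(f)=\sum_{i<j}\big(\nu_{n+1}(\psi_i)-\nu_n(\psi_i)\big)=o(v_n),\qquad j\ge1.
\]
Take any subsequence along which $m_n/v_n$ has a vague limit $m$. Then $(m_n*\mu^{*j})/v_n\to m$ for every $j$, and $m*\mu\le m$ by Fatou's lemma. We prove the opposite inequality.

Put $K_0:=[-x,r-x]$ and fix $\eps>0$. Since $T_n\ge n$, we have $v_n\le\sum_{t\ge n}\mu^{*t}(K_0)$. By a), there are arbitrarily large $J$ with $\mu^{*J}(K_0)>2^{-\eps J/2}$. Given such a $J$, write $\mu=\mu_0+\mu_1$, where $\mu_0$ is the restriction of $\mu$ to a bounded interval so large that $\mu_0^{*J}(K_0)\ge2^{-\eps J/2}$. Put $w_i:=m_n*\mu_1^{*i}*\mu_0^{*(J-i)}(K)$ for $0\le i\le J$. The binomial expansion of $\mu^{*2J}$ gives
\[
\binom{2J}{i}w_i\,\mu_0^{*J}(K_0)\le m_n*\mu^{*2J}(K+K_0).
\]
Since $\binom Ji\le2^{-i}\binom{2J}i$, splitting the next sum at $i=\eps J$ yields
\begin{align*}
m_n*\mu^{*(J-1)}*\mu_1(K)&=\sum_{i=0}^J\frac iJ\binom Jiw_i\\
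&\le\eps\,m_n*\mu^{*J}(K)+2^{1-\eps J/2}\,m_n*\mu^{*2J}(K+K_0).
\end{align*}
On the other hand, $m_n*\mu^{*(J-1)}*\mu_0(f)/v_n\to m*\mu_0(f)$ because $\mu_0$ has compact support. Adding the two parts, we get
\[
m(f)\le m*\mu(f)+\eps\,m(K)+2^{1-\eps J/2}\,m(K+K_0).
\]
Let $J\to\infty$ and then $\eps\to0$ to conclude that $m=m*\mu$.

By Deny's theorem~\cite{Deny}, a locally finite measure on $\ZZ$ with $m=m*\mu$ is a mixture of the measures $e^{\beta y}\lambda(dy)$ over the real $\beta$ that satisfy $\E e^{-\beta X_1}=1$. For such $\beta$, the positive martingale $e^{-\beta S_t}$ has bounded paths, so $\beta=0$ by oscillation. Hence $m=\kappa\lambda$. By Lemma~\ref{lem:ident}, $\nu_{n+1}/v_n\to\kappa\pi_+$ vaguely along the subsequence. By b), $\kappa\pi_+([0,r])=1$. The limit does not depend on the subsequence, and c) follows.

\emph{c) implies a).} The function $y\mapsto\P_y(O_1\le r)$ has a lower semicontinuous minorant $g\ge0$ that equals it $\lambda$-a.e. This is trivial for discrete $\ZZ$. For $\ZZ=\R$, take $g(y):=\P_y(O_1<r,\ S_t\ne0\text{ for }0\le t\le T_1)$. By c) and the invariance of $\pi_+$ \cite[Corollary~4.1]{MV18},
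\[
\liminf_{n\to\infty}\frac{v_{n+1}}{v_n}\ge\liminf_{n\to\infty}\frac{\nu_n(g)}{v_n}\ge\frac{\pi_+(g)}{\pi_+([0,r])}=1.
\]
Together with $v_n\le1$, this gives a).

\emph{The recurrent case.} We show that a) holds for all $x$ and $r$ whenever
\begin{equation}\label{eq:star}
\sup_{s>0}\ \sup_{M\ge1}\ \inf_{y\in[0,s]}\P_y\Big(\min_{1\le k\le M}O_k\le s\Big)=1.
\end{equation}
Given $\eps\in(0,1)$, choose $s$ and $M$ for which the infimum exceeds $1-\eps$. With probability at least $\P_x(O_1\le s)(1-\eps)^n$, we have $O_1\le s$ and each of the next $n$ returns of $O$ to $[0,s]$ takes at most $M$ steps. Hence $\sum_{k=0}^M\nu_{n+k}([0,s])\ge c(1-\eps)^n$. By~\eqref{eq:pos}, $v_{n+M+1}\ge c\,\nu_{n+k}([0,s])$ for $0\le k\le M$. Thus $v_{n+M+1}\ge c(1-\eps)^n$, which gives a).

If $S$ is recurrent, the number of $t\le M$ with $|S'_t|\le1$ tends to infinity a.s.\ as $M\to\infty$, and its law does not depend on $S_0$. If $S_0\in[0,s]$, then at these times $S_t\in[-1,s+1]$. Applying~\eqref{eq:enter} at these times, with $G=(-1,s)$, proves~\eqref{eq:star}.
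\end{proof}

\subsection{Two transient walks}

\begin{example}\label{ex:fails}
Let $X_1$ be symmetric with $\P(X_1>y)=\frac12(1+y)^{-\alpha}$ for $y\ge0$, where $0<\alpha<1$. The walk oscillates by symmetry. We show that a)--c) fail.

As in \cite[Section~2.4]{MV20}, write the kernel of $O$ as $PR$, where $P(y,\cdot):=\P_y(|S_{T_1-1}|\in\cdot)$ and
\[
R(s,dy):=\alpha(1+s)^\alpha(1+s+y)^{-1-\alpha}dy,\qquad s,y\ge0 .
\]
The kernel $P$ preserves $\pi_+$ by \cite[Theorem~1]{MV20}, so it is a contraction of $L^2(\pi_+)$. The kernel $R$ is reversible with respect to $\pi_+$. Put $\beta:=(1-\alpha)/2$ and $h(y):=(1+y)^{-\beta}$. Bounding $h(y)$ by $y^{-\beta}$ and substituting $y=(1+s)w$, we get $Rh\le\vartheta h$ with
\[
\vartheta:=\alpha\int_0^\infty w^{-\beta}(1+w)^{-1-\alpha}dw=\frac{\mathrm{\Gamma}(\frac{1+\alpha}2)^2}{\mathrm{\Gamma}(\alpha)\mathrm{\Gamma}(1)}<1,
\]
by strict log-convexity of the gamma function. By the Schur test, $\|R\|\le\vartheta$ on $L^2(\pi_+)$. The Lebesgue density of $\nu_1$ is at most $\alpha/(1+y)$, so $d\nu_1/d\pi_+\in L^2(\pi_+)$. Hence $v_n\le C\vartheta^n$.
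\end{example}

\begin{example}\label{ex:holds}
Let each step have type $k\ge1$ with probability $p_k$ proportional to $2^{-k^2}$, and let a step of type $k$ be uniform on $[-a_k,a_k]$, where $a_k:=2^{2k^2}$. Put $q_k:=\sum_{j>k}p_j$. Conditioning on the largest type among the first $t$ steps gives $\sum_{t\ge1}\P(|S'_t|\le1)\le\sum_k(a_kq_k)^{-1}<\infty$. So the walk is transient, and it oscillates by symmetry.

Condition on the types, and consider a stretch with $M$ steps of type $k$ and none of a larger type. Let $\Sigma$ be the sum of its steps. By symmetry, the walk goes more than $a_k$ below its initial value with probability at least $\P(|\Sigma|>2a_k)\ge1-C/\sqrt M$. The same holds in the upward direction. Since $q_k/p_k\to0$, it follows that $\inf_{y\in[0,a_k]}\P_y(O_1\le a_k)\to1$. Thus~\eqref{eq:star} holds, and so do a)--c).
\end{example}

\section{Proof of the smoothing inequality}\label{sec:smooth}

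We count zero as a positive number. Let $\TT_1<\TT_2<\dots$ be the times $t$ at which $S_{t-1}$ and $S_t$ have opposite signs, and let $L_t$ be the number of these \emph{crossings} up to time $t$. The $j$-th \emph{period} is the time interval $[\TT_j,\TT_{j+1})$, of length $\ell_j$.

By~\eqref{eq:irr}, we can fix an integer $\Lambda\ge36$ and $c_0>0$ such that
\begin{equation}\label{eq:four}
\P_y(L_\Lambda\ge4)\ge c_0,\qquad y\in[-1,0).
\end{equation}
Call the $j$-th period, $j\ge2$, \emph{short} if
\[
\ell_j\le\Lambda\min(\ell_{j-1},\ell_{j+1}).
\]
Let $Q_t$ be the number of short periods with indices $2,\dots,L_t-2$. It is determined by the signs of $S_0,\dots,S_t$, and $Q_{t+1}\le Q_t+1$.

\subsection{Short periods are frequent}
For $u$ and $y$ of opposite signs, put $\phi(u,y):=\P(\ell>\Lambda\hat\ell)$. Here $\ell$ and $\hat\ell$ are independent, and are distributed as the first crossing times of $S$ started at $y$ and of $\hat S$ started at $u$.

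\begin{lemma}\label{lem:forward}
For every $z\in\ZZ$, we have $\E_z\phi(S_{\TT_1-1},S_{\TT_1})\le\theta^2$, where $\theta^2:=199/200$.
\end{lemma}

\begin{proof}
For an open or closed half-line $H\subset(-\infty,0)$, let $\tau_H$ be its hitting time by $S'$. Let $k(H)<\infty$ be the expected number of strict descending ladder epochs among $1,\dots,\tau_H$. We first show that for an independent copy $\tau^*$ of $\tau_{H'}$,
\begin{equation}\label{eq:compare}
k(H)\le2k(H')\quad\Longrightarrow\quad\P(\tau_H\le36\tau^*)\ge1/100.
\end{equation}

Cut $S'$ into i.i.d.\ pieces, ending each piece when the displacement since its start hits $H'$. Every piece ends at a strict descending ladder epoch. Let $\rho$ be the index of the piece that contains the step $\tau_H$. The expected number of ladder epochs in this piece after time $\tau_H$ is at most $k(H')$. By Wald's identity, $k(H')\,\E\rho\le k(H)+k(H')$. So $\E\rho\le3$ and $\P(\rho>6)\le\frac12$. All pieces end below zero, hence $\P(\rho>36)\le2^{-6}$. By exchangeability, with probability at least $\frac1{37}$ none of the first $36$ pieces lasts longer than $\tau^*$. Since $\frac1{37}-\frac1{64}>\frac1{100}$, this proves~\eqref{eq:compare}.

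Let $z<0$, and write $(u,y):=(S_{\TT_1-1},S_{\TT_1})$. Let $w<0$ be the maximum of $S$ before $\TT_1$, and put $D:=w-u$ and $b:=w+X_{\TT_1}$. Then $y=b-D$. Let $V$ be the renewal measure of the strict descending ladder heights, taken in absolute value and including the unit atom at zero. By the duality lemma \cite[Section~XII.2]{Feller},
\[
V=\sum_{t\ge0}\P(S'_1,\dots,S'_t<0,\ -S'_t\in\cdot).
\]
Splitting the path at the last time it equals $w$, we see that given $w$ and $b$, the law of $D$ is the normalized restriction of $V$ to $[0,b]$. Hence $V([0,D])\ge\frac12V([0,b])$ with probability at least $\frac12$.

The times $\ell$ and $\hat\ell$ in the definition of $\phi(u,y)$ are distributed as $\tau_H$ and $\tau_{H'}$ for $H=(-\infty,-y)$ and $H'=(-\infty,u]$. Since $|u|>D$,
\[
k(H)=V([0,y])\le V([0,b]),\qquad k(H')=V([0,|u|))\ge V([0,D]).
\]
By~\eqref{eq:compare}, $\phi(u,y)\le99/100$ with probability at least $\frac12$, as required.

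For $z\ge0$, use the minimum $w\ge0$ and the renewal measure $V$ of the strict ascending ladder heights. Now $D:=u-w$ follows the normalized restriction of $V$ to $[0,b)$, where $b:=-w-X_{\TT_1}$. The two expected ladder counts are $V([0,|y|))\le V([0,b))$ and $V([0,u])\ge V([0,D])$. We conclude by~\eqref{eq:compare} applied to $-S'$.
\end{proof}

\begin{lemma}\label{lem:L2}
There is $\delta_0\in(0,1)$ such that for every compact $K$ and some $c$, $C$,
\[
\P_{\lambda|_K}(S_t\in K,\ L_t=j,\ Q_t\le\delta_0j\text{ for some }t)\le Ce^{-cj},\qquad j\ge1.
\]
\end{lemma}

\begin{proof}
The crossing steps $\zeta_j:=(S_{\TT_j-1},S_{\TT_j})$ form a Markov chain; let $\PP$ be its kernel. Let $\Pi$ be the restriction of $\Gamma$ to the pairs of opposite signs, and write $\E_\Pi$ for the integral when $\zeta_1$ follows $\Pi$. Apply~\eqref{eq:dual} to the paths whose only crossings are the first and the last steps, and sum over their lengths. Since $\hat S$ oscillates, we find that $\zeta_2$ follows $\Pi$ too. Moreover, given $\zeta_2=(u,y)$, the first period read backwards is the walk $\hat S$ run from $u$ until its first crossing.

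Thus $\PP$ is a contraction of $L^2(\Pi)$. Given $\zeta_2$, the pairs $(\zeta_1,\ell_1)$ and $(\zeta_3,\ell_2)$ are independent, and the event $\{\ell_2>\Lambda\ell_1\}$ has probability $\phi(\zeta_2)$. Define
\[
\PP_\uparrow g(\zeta_1):=\E[g(\zeta_3);\,\ell_2>\Lambda\ell_1\mid\zeta_1],\qquad
\PP_\downarrow g(\zeta_1):=\E[g(\zeta_3);\,\ell_1>\Lambda\ell_2\mid\zeta_1].
\]
For non-negative $f,g\in L^2(\Pi)$, two applications of the Cauchy--Schwarz inequality and Lemma~\ref{lem:forward} give
\begin{align*}
\langle f,\PP_\uparrow g\rangle&\le\E_\Pi\Big[\big(\phi(\zeta_2)\,\E_\Pi[f(\zeta_1)^2\mid\zeta_2]\;\E_\Pi[g(\zeta_3)^2\mid\zeta_2]\big)^{1/2}\Big]\\
&\le\big(\E_\Pi[f(\zeta_1)^2\phi(\zeta_2)]\big)^{1/2}\|g\|\le\theta\|f\|\|g\|.
\end{align*}
So $\|\PP_\uparrow\|\le\theta$. By~\eqref{eq:dual}, after swapping the two coordinates of each step, $\PP_\downarrow$ is the adjoint of the operator $\PP_\uparrow$ of the walk $\hat S$. Lemma~\ref{lem:forward} used only that $\Lambda\ge36$, so it applies to $\hat S$, and $\|\PP_\downarrow\|\le\theta$.

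Choose $p$ with $2\theta^p\le\frac1{16}$. Suppose that none of the periods $2,\dots,4p-1$ is short. If $\ell_{i+1}\le\Lambda\ell_i$ for some $i<2p$, then $\ell_{i+1}>\Lambda\ell_{i+2}$, and by induction $\ell_l>\Lambda\ell_{l+1}$ for all $i<l<4p$. Otherwise, $\ell_{i+1}>\Lambda\ell_i$ for all $i<2p$. Therefore, the kernel $\PP^{4p}$ restricted to this event is dominated by $\PP^{2p}\PP_\downarrow^p+\PP_\uparrow^p\PP^{2p}$, whose norm is at most $\frac1{16}$.

Put $\delta_0:=1/(10p)$ and $k:=\lfloor(j-1)/(4p)\rfloor$, and divide the first $4pk$ periods into $k$ blocks of $4p$ periods. Let $j$ be so large that $\delta_0j<k/2$. On the event in the lemma, at least half of the blocks have no short period other than possibly the first and the last. Summing over the sets of such blocks, we see that the corresponding kernel from $\zeta_1$ to $\zeta_j$ has norm at most $2^k16^{-k/2}=2^{-k}$.

Let $g(u,y)$ be the expected number of visits to $K$ before the first crossing by $S$ started at $y$. Let $f(u,y)$ be the same quantity for $\hat S$ started at $u$. Both functions are bounded by~\eqref{eq:irr}. By~\eqref{eq:dual}, $f$ is the density of $\P_{\lambda|_K}(\zeta_1\in\cdot)$ with respect to $\Pi$, and $\Pi(f)=\Pi(g)=\lambda(K)$. Hence $f,g\in L^2(\Pi)$, and the measure of the event in the lemma is at most $2^{-k}\|f\|\|g\|$.
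\end{proof}

A walk started at a fixed point may live on a $\lambda$-null set, so Lemma~\ref{lem:L2} does not apply to it directly. We now remove the averaging.

\begin{lemma}\label{lem:frequent}
For every $x\in\ZZ$ and compact $K$, there are $\delta$, $c$, $C>0$ such that
\[
\P_x(S_t\in K,\ L_t\ge n,\ Q_t\le\delta n\text{ for some }t)\le Ce^{-cn},\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Put $\eps:=\delta_0/12$ and $\delta:=c_0\eps/(2\Lambda)$. Let $Z_t$ be the number of visits to $[-1,0)$ up to time $t$.

Suppose first that the event occurs for some $t$ with $Z_t\le\eps n$. Adding $w\in[0,1]$ to the path changes at most $Z_t$ of the signs of $S_0,\dots,S_t$. Changing one sign replaces at most three consecutive runs of equal signs by at most three runs. It therefore changes $L_t$ by at most $2$, and $Q_t$ by at most $5$, since only these runs and the two adjacent ones are affected. So the shifted path has $L_t\ge n/2$ and $Q_t\le6\eps n\le\delta_0L_t$. Average over $w$ with respect to $\lambda$, and apply Lemma~\ref{lem:L2} to the set $(K\cup\{x\})+[0,1]$. Summing over $j\ge n/2$ bounds the probability of this case by $Ce^{-cn}$.

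Suppose now that $Z_t>\eps n$. Start a trial of $\Lambda$ steps at each visit to $[-1,0)$ at which no earlier trial is still running. At least $\eps n/\Lambda-1$ trials are completed by time $t$. Call a trial successful if it contains four crossings. The period between the second and the third of them has length at most $\Lambda$, so it is short, and it is counted in $Q_t$. By~\eqref{eq:four}, each trial succeeds with conditional probability at least $c_0$. By Chernoff's bound, the probability of at most $\delta n$ successes in the first $\lfloor\eps n/\Lambda\rfloor-1$ trials is at most $Ce^{-cn}$.
\end{proof}

\subsection{Removing and adding a short period}
If $S_0\ge0$, then the time interval $[0,T_2)$ consists of four runs of equal signs, of lengths $r_1,\dots,r_4$. Put
\[
E:=\{r_2\le\Lambda\min(r_1,r_3)\}\cup\{r_3\le\Lambda\min(r_2,r_4)\}.
\]

\begin{lemma}\label{lem:harnack}
There is $C_1\ge1$ such that for all $y\ge0$ in $\ZZ$ and all Borel sets $B\subset[0,\infty)$,
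\[
\P_y(O_2\in B,\,E)\le C_1\big[\P_y(O_1\in B)+\P_y(O_3\in B)\big].
\]
\end{lemma}

\begin{proof}
We first treat the part of $E$ where $r_2\le r_4$ and $r_3\le\Lambda r_2$. Fix the values $r_1=s$ and $T_2=T$. Then $S$ is negative on $[s,T-1]$, except during the third run. For the integers $j\ge0$ with $2^j\le T-1-s$, consider the time windows
\[
J_j:=\Big[s+\lfloor2^{j-1}\rfloor,\ \min\big(T-1,\,s+(2\Lambda+3)2^j\big)\Big].
\]
If $2^j\le r_2<2^{j+1}$, then $r_2+r_3<(2\Lambda+2)2^j$ and $r_4\ge2^j$. So the third run lies in $J_j$, at distance at least $2^{j-1}$ from both ends. This distance exceeds $\eta|J_j|$, where $|J_j|$ is the length of $J_j$ and $\eta:=1/(4\Lambda+7)$.

Say that a window $J$ has \emph{type $0$} if $S$ is negative throughout $J$. Say that it has \emph{type $1$} if $S$ has exactly one positive run in $J$ and is negative at all times within $\eta|J|$ of the ends of $J$.

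Choose an integer $q$ with $2^{q-1}\ge2\Lambda+3$. The windows with $j$ in one residue class modulo $q$ have disjoint interiors. Fix such a class. Condition on the values of $S$ at all times not interior to its windows, and on the unordered increments in each of its windows. The orders of the increments in these windows are then independent and uniform. Restrict to the event $F$ that $S_T\in B$, that $S$ is positive on $[0,s)$, and that $S$ is negative at all times in $[s,T-1]$ not interior to the windows. This event is determined by the conditioning.

Let $a_j$ and $b_j$ be the conditional probabilities that $J_j$ has type $0$ and type $1$, respectively. By Lemma~\ref{lem:bridge} in the Appendix, $b_j\le C_\eta a_j$. For $k=0,1,2$, let $e_k$ be the conditional probability that exactly $k$ windows have type $1$ and all the others have type $0$. We claim that
\begin{equation}\label{eq:e}
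e_1\le(C_\eta+2)e_0+e_2.
\end{equation}
If some $a_j$ is zero, then so is $b_j$, and $e_1=0$. Otherwise put $\Sigma:=\sum_jb_j/a_j$. Then $e_1=\Sigma e_0$ and $2e_2\ge(\Sigma^2-C_\eta\Sigma)e_0$. So either $\Sigma\le C_\eta+2$ or $e_2\ge e_1$, which proves~\eqref{eq:e}.

On $F$, the event measured by $e_0$ implies $T_1=T$, and the event measured by $e_2$ implies $T_3=T$. In both cases $r_1=s$. Integrate~\eqref{eq:e} over $F$, and sum over $s$, $T$, and the $q$ classes. This gives the required bound for the part of $E$ considered.

If $r_4<r_2$ and $r_3\le\Lambda r_4$, place the windows symmetrically from the right end of $[s,T-1]$. If $r_2\le\Lambda\min(r_1,r_3)$, fix $T_2=T$ and the last positive time $s'$ before $T$. Then argue in the same way on $[0,s']$ with the signs interchanged, requiring in $F$ that $S$ is negative on $(s',T)$.
\end{proof}

\subsection{The Bernoulli part}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:smooth}}]
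It suffices to consider large $n$. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ uniform on $\{1,2,3\}$ and independent of $S$. Put $\sigma_j:=1+\xi_1+\dots+\xi_j$ and $Y_j:=O_{\sigma_j}$ for $j\ge0$. Let $I_j:=1$ if $\xi_j=2$ and $E$ occurs for the walk restarted at time $T_{\sigma_{j-1}}$; otherwise let $I_j:=0$. By the Markov property, the pairs $(\xi_j,I_j)$ are independent given $Y=(Y_j)_{j\ge0}$. Put
\[
q_j(k):=\P(\xi_j=k\mid Y),\qquad\omega_j:=q_j(1)\wedge q_j(2)+q_j(2)\wedge q_j(3),\qquad\Omega_j:=\sum_{l\le j}\omega_l.
\]
By Lemma~\ref{lem:harnack}, a.s.
\begin{equation}\label{eq:I}
\P(I_j=1\mid Y)\le\min\big(q_j(2),\,C_1q_j(1)+C_1q_j(3)\big)\le C_1\omega_j.
\end{equation}

\emph{Step 1.} We show that for some $\gamma>0$, uniformly in $j$,
\begin{equation}\label{eq:bad}
\E_x[\psi(Y_j);\,\sigma_j=n,\ \Omega_j\le\gamma n]\le Ce^{-cn}.
\end{equation}
Take $\delta$ from Lemma~\ref{lem:frequent}. Since $L_{T_n}\ge n$ and $Q_{T_n+i}\le Q_{T_n}+i$,
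\[
\E_x[\psi(O_n);\,Q_{T_n}\le\delta n/2]\le\P_x(S_{T_n+i}\in K,\ Q_{T_n+i}\le\delta n)\le Ce^{-cn}.
\]

Now condition on a path $S$ with $Q_{T_n}>\delta n/2$. With at most one exception, every period counted in $Q_{T_n}$ is the second or the third of the four periods between $T_a$ and $T_{a+2}$, for some $1\le a\le n-2$. Each $a$ accounts for at most two periods. So we can select at least $\delta n/25$ values $a\in[4,n-2]$, at mutual distances at least $6$, such that $E$ occurs for the walk restarted at $T_a$.

The first term of $(\sigma_l)$ that is at least $a-3$ belongs to $\{a-3,a-2,a-1\}$. Given the sequence up to this term, the next two terms are $a$ and $a+2$ with probability $\frac19$. The outcome is known by the time the sequence reaches or passes $a+3$. So these trials are independent for the selected values of $a$. On $\{\sigma_j=n\}$, each success contributes one to $\sum_{l\le j}I_l$. By Chernoff's bound, with $\delta_1:=\delta/500$,
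\[
\P_x\Big(Q_{T_n}>\delta n/2,\ \sigma_j=n,\ \sum_{l\le j}I_l<\delta_1n\Big)\le Ce^{-cn}.
\]
Finally, put $\gamma:=\delta_1/(4C_1)$. By~\eqref{eq:I} and conditional independence, on $\{\Omega_j\le\gamma n\}$ we have
\[
\P\Big(\sum_{l\le j}I_l\ge\delta_1n\,\Big|\,Y\Big)\le\exp\big(-\delta_1n+(e-1)C_1\Omega_j\big)\le e^{-\delta_1n/2}.
\]
Since $\psi\le1$, the last three displays give~\eqref{eq:bad}.

\emph{Step 2.} The law $q_l$ is a mixture of the uniform law on $\{1,2\}$ with weight $q_l(1)\wedge q_l(2)$, the uniform law on $\{2,3\}$ with weight $q_l(2)\wedge q_l(3)$, and some remaining law. Hence, given $Y$, the variable $\sigma_j$ is distributed as $W+\beta_1+\dots+\beta_M$. Here the $\beta_l$ are fair $\{0,1\}$-valued coins independent of $(W,M)$, and $M$ is a sum of independent indicators with mean $\Omega_j$. If $\Omega_j>\gamma n$, then $M\ge\gamma n/2$ with conditional probability at least $1-e^{-\gamma n/8}$.

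The binomial probabilities $b_M(k):=2^{-M}\binom Mk$ satisfy
\[
|b_M(k+1)-b_M(k)|\le\eps\,b_M(k)+Ce^{-cM},\qquad k\in\Z,
\]
with $c$ and $C$ depending only on $\eps$. Indeed, when $k/M$ is close to $\frac12$, the ratio $(M-k)/(k+1)$ of the two terms is close to one. For the other $k$, both terms are exponentially small. Thus, on $\{\Omega_j>\gamma n\}$,
\[
|\P(\sigma_j=n+1\mid Y)-\P(\sigma_j=n\mid Y)|\le\eps\,\P(\sigma_j=n\mid Y)+Ce^{-cn}.
\]
Multiply by $\psi(Y_j)$ and integrate. On $\{\Omega_j\le\gamma n\}$, use~\eqref{eq:bad} for $n$ and $n+1$. Then sum over $j\le n$. By independence of $S$ and $(\xi_l)$, we obtain
\[
|u_{n+1}\nu_{n+1}(\psi)-u_n\nu_n(\psi)|\le\eps\,u_n\nu_n(\psi)+Cne^{-cn},
\]
where $u_n:=\P(\sigma_j=n\text{ for some }j)$. By the renewal theorem, $u_n\to\frac12$. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\appendix
\section{An inequality for randomly permuted increments}

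The constant in the following lemma does not depend on the increments or on their number.

\begin{lemma}\label{lem:bridge}
For every $\eta\in(0,\frac12)$ there is $C_\eta<\infty$ with the following property. Let $H$ be $(-\infty,0)$ or $[0,\infty)$. Let $s_0,\dots,s_k$ be the path that starts at a fixed point $s_0$ and has given real increments $x_1,\dots,x_k$ in a uniformly random order. If $s_0,s_k\in H$, then
\[
\P\big(s_j\in H\text{ whenever }\min(j,k-j)\le\eta k\big)\le C_\eta\,\P(s_j\in H\text{ for all }j).
\]
\end{lemma}

\begin{proof}
Generate the order by i.i.d.\ uniform variables $U_1,\dots,U_k$ on $[0,1]$, and put
\[
s(t):=s_0+\sum_ix_i\I(U_i\le t)=(1-t)s_0+ts_k+b(t),\qquad b(t):=\sum_ix_i\big(\I(U_i\le t)-t\big).
\]
Put $\eta':=\eta/4$. By Markov's inequality, with probability at least $\frac12$ each of the intervals $[0,\eta']$ and $[1-\eta',1]$ contains at most $\eta k$ of the points $U_i$. This event is independent of the order. So the left-hand side in the lemma is at most twice the probability that $s\in H$ on $[0,\eta']\cup[1-\eta',1]$.

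Let $H=(-\infty,0)$; for the other half-line, replace $b$ by $-b$ below. We may assume that $\sigma^2:=\sum_ix_i^2>0$. For $t\in[\eta',1-\eta']$, we have $\E b(t)=0$, $\E b(t)^2\ge\eta'\sigma^2/2$, and $\E b(t)^4\le\sigma^4$. By H\"older's inequality, $\E b(t)^-=\frac12\E|b(t)|\ge2a\sigma$ for some $a>0$ depending only on $\eta$. By the Paley--Zygmund inequality,
\[
\P(b(t)\le-a\sigma)\ge a^2.
\]
For $h\le\eta'$, the process $(b(t+u)-b(t))_{0\le u\le h}$ has the law of $(b(u))_{0\le u\le h}$, and $b(u)/(1-u)$ is a martingale. By Doob's inequality,
\[
\P\Big(\sup_{0\le u\le h}|b(t+u)-b(t)|\ge a\sigma\Big)\le\frac{h}{(1-h)a^2}\le\frac{a^2}2
\]
for a small $h>0$ depending only on $\eta$. Since $(1-u)s_0+us_k\in H$ for all $u\in[0,1]$, it follows that
\[
\P(s\in H\text{ on }[t,t+h])\ge a^2/2,\qquad t\in[\eta',1-\eta'].
\]

For every set $J\subset[0,1]$, the event $\{s\in H\text{ on }J\}$ is monotone in each $U_i$, in a direction that depends only on $H$ and the sign of $x_i$. By the Harris inequality for product measures~\cite{Harris}, the probability of an intersection of such events is at least the product of their probabilities. Covering $[\eta',1-\eta']$ by $\lceil1/h\rceil$ intervals of the above form, we get
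\[
\P(s\in H\text{ on }[0,1])\ge(a^2/2)^{\lceil1/h\rceil}\,\P\big(s\in H\text{ on }[0,\eta']\cup[1-\eta',1]\big).\qedhere
\]
\end{proof}

\end{document}
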